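# The exact Wasserstein rate and Cramér zone for the multi-dimensional elephant random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the $p$-Wasserstein distance between the normalized $d$-dimensional elephant random walk and its Gaussian limit. The result holds throughout the diffusive and critical regimes, simultaneously for all times $n\ge1$ and all orders $p\ge1$. For fixed $p$ the distance is of order $n^{-1/2}$, $n^{4a-2}$ or $(\log n)^{-2}$, according as the memory exponent satisfies $a\le3/8$, $3/8<a<1/2$ or $a=1/2$. We also determine the exact zone in which the radial tail is equivalent to the Gaussian tail.

## 1. Introduction and results

Let $d\ge1$ and $\mathcal E=\{\pm e_1,\dots,\pm e_d\}$. Fix $a\in[-\frac1{2d-1},\frac12]$ with $a>-1$. The elephant random walk [3, 16] is $S_n=X_1+\dots+X_n$, where $X_1$ is uniform on $\mathcal E$ and
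$$
\mathbf P(X_{n+1}=u\mid\mathcal F_n)=\frac an\sum_{j\le n}\mathbf 1_{\{X_j=u\}}+\frac{1-a}{2d},\qquad u\in\mathcal E .
$$
Here $\mathcal F_n=\sigma(X_1,\dots,X_n)$ and $\mathcal F_0$ is trivial. By symmetry, $\operatorname{Cov}(S_n)=\sigma_n^2I_d$. For $1\le k\le n$ put
$$
\beta_k=\prod_{j=k}^{n-1}\Big(1+\frac aj\Big),\qquad B_n=\sum_{k=1}^n\beta_k^2,\qquad w_k=\frac{\beta_k^2}{B_n},\qquad \kappa_n=\sum_{k=1}^nw_k^2 .
$$
We use the two normalizations of [13]:
$$
\widehat T_n=S_n/\sigma_n,\qquad T_n=\sqrt{d/B_n}\,S_n=\sqrt{1-\delta_n}\,\widehat T_n,\qquad \delta_n=1-d\sigma_n^2/B_n .
$$
Let $Z\sim N(0,I_d)$, and let $\mathcal W_p$ be the $p$-Wasserstein distance for the Euclidean norm. Unless stated otherwise, all constants, including those in $O$, $\lesssim$ and $\asymp$, depend only on $a$ and $d$.

### Previous results

The best previous bound we know for general $d$ and $p$ is due to Liang [13]. Building on Fang, Koike and Su [9], Liang proved
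$$
\mathcal W_p(\widehat T_n,Z)\lesssim pL_n,\qquad
L_n\asymp\begin{cases}n^{-1/2}\log n,&a\le1/3,\\ n^{3a-3/2},&1/3<a<1/2,\\ (\log n)^{-3/2},&a=1/2,\end{cases}
$$
and $\mathcal W_p(T_n,Z)\lesssim pL_n+\sqrt p\,\delta_n$. Through [8], these bounds give equivalence of the radial tail with the Gaussian one for $x=o(L_n^{-1/3})$ and $x=o((L_n+\delta_n)^{-1/3})$, respectively. The lower bounds in [13] concern only the variance bias $\delta_n$ of $T_n$, and optimality of the zones is not asserted there.

For $d=1$, Wasserstein upper bounds were obtained in [5, 14], and Cramér-type estimates in [6, 7]. Also for $d=1$, Murahara and Tokumitsu [15] recently proved Edgeworth expansions and found the optimal rates in the local limit theorem and in Kolmogorov distance. Their Kolmogorov rate for the symmetric walk is the right side of (1.2) below. In particular, the threshold $a=3/8$ appears in their work.

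### New results

**Theorem 1.** *For all $n\ge1$ and all $p\ge1$,*
$$
\mathcal W_p(\widehat T_n,Z)\asymp\Delta_{n,p}:=\frac1{\sqrt n}+p^{3/2}\sum_{k=1}^n\frac{w_k^2}{1+pw_k},
\qquad
\mathcal W_p(T_n,Z)\asymp\Delta_{n,p}+\sqrt p\,\delta_n .
$$

Since $\beta_k\asymp(n/k)^a$, splitting the sum at $pw_k=1$ gives, for $n\ge2$ and $1\le p\le n$,
$$
\sum_{k=1}^n\frac{pw_k^2}{1+pw_k}\asymp
\begin{cases}
p/n,&a<1/4,\\
(p/n)\log(en/p),&a=1/4,\\
\min\{pn^{4a-2},\,(p/n)^{\frac1{2a}-1}\},&1/4<a<1/2,\\
\log(1+p/\log n)/\log n,&a=1/2 .
\end{cases}\tag{1.1}
$$
For $p\ge n$ we have $\Delta_{n,p}\asymp\sqrt p$. For each fixed $p$, with constants now depending also on $p$,
$$
\mathcal W_p(\widehat T_n,Z)\asymp
\begin{cases}n^{-1/2},&a\le3/8,\\ n^{4a-2},&3/8<a<1/2,\\ (\log n)^{-2},&a=1/2.\end{cases}\tag{1.2}
$$
This is $o(L_n)$ for every admissible $a$ and $d$.

**Theorem 2.** *For all large $n$ and $0\le x\le\kappa_n^{-1/4}$,*
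$$
\left|\frac{\mathbf P(|\widehat T_n|>x)}{\mathbf P(|Z|>x)}-1\right|\lesssim\frac{1+x}{\sqrt n}+(1+x)^4\kappa_n .\tag{1.3}
$$
*The same bound holds for $T_n$ with the extra term $(1+x)^2\delta_n$. Both tail ratios tend to $1$ uniformly for $x=o(\kappa_n^{-1/4})$, where*
$$
\kappa_n^{-1/4}\asymp\begin{cases}n^{1/4},&a<1/4,\\ (n/\log n)^{1/4},&a=1/4,\\ n^{1/2-a},&1/4<a<1/2,\\ (\log n)^{1/2},&a=1/2.\end{cases}\tag{1.4}
$$
*This zone is optimal for $\widehat T_n$: there is no $c>0$ for which the left side of (1.3) tends to $0$ uniformly on $[0,c\kappa_n^{-1/4}]$.*

For $\widehat T_n$, Theorem 2 enlarges Liang's zone when $a\le1/3$ and proves it optimal when $a>1/3$. For $T_n$, it enlarges the zone for every $a$.

### Method

We estimate the Laplace transform of $S_n$ at complex arguments, conditionally on the first $m$ steps. Choosing $m$ according to the size of the deviation gives a pointwise bound on the score (the gradient of the log-density) of a slightly smoothed walk. A transport inequality converts this into Wasserstein bounds.

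We use Kürsten's recursive tree representation [11], which is also used for Fourier bounds in [15]. Solving the differential system of an urn explicitly follows the approach of Flajolet, Dumas and Puyhaubert [10]. Bounding $\mathcal W_p$ along a Gaussian interpolation is the method of [4, 8, 12].

## 2. Preliminaries

Write $\sigma=\sigma_n$, $\kappa=\kappa_n$, $\alpha=\max(a,0)$, $w_*=\max_kw_k$ and $v_n=\mathbf E|S_n|^2=d\sigma_n^2$. The product $z\cdot z'$ on $\mathbb C^d$ is bilinear.

We have $S_n=\sum_k\beta_k\xi_k$, with martingale differences $\xi_1=X_1$ and $\xi_{k+1}=X_{k+1}-aS_k/k$. They satisfy $|\xi_k|\le2$ and $\mathbf E|\xi_{k+1}|^2=1-a^2v_k/k^2$. Hence
$$
\delta_n=a^2\sum_{k<n}w_{k+1}v_k/k^2\in[0,a^2].
$$
Thus $\sigma^2\asymp B_n$, which has order $n$ for $a<1/2$ and $n\log(en)$ for $a=1/2$. Summing powers gives (1.4) and
$$
w_*\asymp n^{2\alpha}/\sigma^2,\qquad \delta_n\lesssim w_*,\qquad w_*^2\le\kappa\le w_*,\qquad \kappa\ge1/n .\tag{2.1}
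$$
The Azuma–Hoeffding inequality gives
$$
\mathbf P(|\widehat T_n|>x)\le Ce^{-cx^2},\qquad \|\widehat T_n\|_p\lesssim\sqrt p .\tag{2.2}
$$
The recursion $v_{n+1}=(1+2a/n)v_n+1$ gives
$$
v_n=\frac1{1-2a}\Big(n-\frac{\Gamma(n+2a)}{\Gamma(n)\Gamma(2a)}\Big)\quad(0<a<\tfrac12),\qquad v_n=n\sum_{k\le n}\frac1k\quad(a=\tfrac12).\tag{2.3}
$$

Define
$$
\varepsilon(y)=\sum_{k=1}^n\frac{y^2w_k^2}{1+y^2w_k},\qquad\text{so that}\qquad\Delta_{n,p}=n^{-1/2}+\sqrt p\,\varepsilon(\sqrt p).
$$
The function $\varepsilon$ increases continuously from $0$ to $1$, and $\varepsilon(y)/y^2$ decreases. Moreover,
$$
\varepsilon(y)\le\kappa y^2,\qquad\varepsilon(1)\ge\kappa/2,\qquad\varepsilon(y)\gtrsim\min(1,y^2/\sigma^2).\tag{2.4}
$$
For the last bound, use $w_k\gtrsim\sigma^{-2}$, which holds for all $k$ if $a\ge0$ and for $k\ge n/2$ if $a<0$.

**The tree.** Let $K(u,u')=a\mathbf 1_{\{u=u'\}}+(1-a)/(2d)$, a stochastic matrix on $\mathcal E$. Give each $k\ge2$ an independent uniform parent $\pi_k\in\{1,\dots,k-1\}$, and draw $X_k$ from $K(X_{\pi_k},\cdot)$. This realizes the walk on a random recursive tree.

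Put $\phi_n^u(z)=\mathbf E[e^{z\cdot S_n}\mid X_1=u]$ and $F_u(t)=\sum_{n\ge1}\phi_n^u(z)t^{n-1}$. Deleting the edges among the first $m$ vertices splits the tree on $n$ vertices into $m$ subtrees. Their sizes form a Pólya urn, so they are uniform over the compositions of $n$ into $m$ positive parts. Given their vertex sets, the subtrees are independent random recursive trees. Therefore
$$
\mathbf E[e^{z\cdot S_n}\mid\mathcal F_m]=\binom{n-1}{m-1}^{-1}[t^{n-m}]\prod_{j=1}^mF_{X_j}(t).\tag{2.5}
$$
The case $m=2$ gives
$$
(n-1)\phi_n^u=\sum_{j=1}^{n-1}\phi_j^u\sum_{u'}K(u,u')\phi_{n-j}^{u'} .\tag{2.6}
$$
Writing $\langle\cdot\rangle$ for the average over $u\in\mathcal E$, this says
$$
F_u'=F_u\big(aF_u+(1-a)\langle F\rangle\big),\qquad F_u(0)=e^{z\cdot u}.\tag{2.7}
$$

## 3. The conditional Laplace transform

**Lemma 3.** *Let $a\ne0$. There is $\eta_0>0$ with the following property. Let $1\le m\le(n+1)/4$ and $s=m/(n+1)$. On the complex ball $|z|\le\eta_0s^\alpha$,*
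$$
\mathbf E[e^{z\cdot S_n}\mid\mathcal F_m]=\exp\big(A_m(z)+E_m(z)\big).
$$
*Both exponents are analytic and vanish at $0$, and $|E_m|\le Cm$. The function $A_m$ is deterministic and even, and*
$$
A_m(z)=\frac{n+1}{2d}\Big(\int_s^1r^{-2a}dr-\frac{s^{1-2a}}a\Big)z\cdot z+O\Big(n|z|^4\int_s^1r^{-4\alpha}dr\Big).\tag{3.1}
$$

*Proof.* Put $\eta=|z|s^{-\alpha}$, assumed sufficiently small, and $N=n+1-m$.

**Step 1: solving (2.7).** Let $\psi=\langle e^{-z\cdot u}\rangle$, $\gamma_u=e^{-z\cdot u}-\psi$ and $r_0=\psi^{1/a}$. On the simply connected domain
$$
\Omega=\{s/4<|r|<6,\ |\arg r|<\pi\}
$$
we have $\gamma_ur^{-a}=O(\eta)$. Define on $\Omega$
$$
D_u(r)=\frac1{1+\gamma_ur^{-a}},\qquad H(r)=\exp\Big(-\frac{1-a}a\langle\log D_u(r)\rangle\Big),\qquad t(r)=\int_r^{r_0}H(r')\,dr' .
$$
Then $D_u$ and $H$ are $1+O(\eta)$, and $t(r)=1-r+O(\eta)$. By Rouché's theorem on $|r-1|=1/4$, the point $r_0$ is the only zero of $t$ in $\Omega$, and it is simple.

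We claim that near $r_0$,
$$
F_u(t(r))=\frac{D_u(r)}{rH(r)}.\tag{3.2}
$$
At $r_0$ we have $D_u=\psi e^{z\cdot u}$ and $r_0H=\psi$, so the initial condition holds. Also,
$$
r(\log D_u)'=a(1-D_u),\qquad r(\log H)'=-(1-a)(1-\langle D\rangle).\tag{3.3}
$$
Since $dt=-H\,dr$, the logarithmic $t$-derivative of the right side of (3.2) is $(aD_u+(1-a)\langle D\rangle)/(rH)$. This is (2.7), and uniqueness proves the claim.

Changing variables in (2.5) now gives
$$
\binom{n-1}{m-1}\mathbf E[e^{z\cdot S_n}\mid\mathcal F_m]=-\operatorname*{Res}_{r=r_0}J(r),\qquad J=r^{-m}\,t^{-N}H^{1-m}\prod_{j\le m}D_{X_j}.\tag{3.4}
$$
For $z=0$ the function $J$ is $J_0(r)=r^{-m}(1-r)^{-N}$.

**Step 2: a contour for $J_0$.** Let $\mathcal C$ be the boundary of the sector
$$
\{s+\rho e^{i\vartheta}:0\le\rho\le4,\ |\vartheta|\le2\pi/3\},
$$
and put $Q(\rho)=n\int_0^\rho\min(1,x/s)\,dx$. We claim that
$$
|J_0(r)/J_0(s)|\le e^{-cQ(|r-s|)},\qquad r\in\mathcal C.\tag{3.5}
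$$
On the arc, $|r|\ge3$ and $|1-r|\ge3$, which suffices. On the two segments, put $x=\rho/s$ and $y=\rho/(1-s)\le16/3$. Then
$$
-\frac2{n+1}\frac{d}{d\rho}\log|J_0|
=\frac{2x-1}{1-x+x^2}+\frac{2y+1}{1+y+y^2}
=\frac{x+x^2}{1-x+x^2}+\frac{y-y^2}{1+y+y^2}.
$$
For $x\le1$ the last expression is at least $x$. For $x\ge1$ the middle expression is at least a positive constant. This proves (3.5).

The definition of $Q$ and Stirling's formula give
$$
\int_{\mathcal C}e^{-cQ/2}|dr|\lesssim\frac{\sqrt m}n,\qquad
\Big|\oint_{\mathcal C}\frac{J_0(r)}{J_0(s)}dr\Big|=2\pi\binom{n-1}{m-1}s^m(1-s)^N\asymp\frac{\sqrt m}n .\tag{3.6}
$$

**Step 3: perturbing the saddle point.** The $s/2$-neighbourhood of $\mathcal C$ lies in $\Omega\cap\{|r-1|>1/4\}$. On this neighbourhood, (3.3) shows that $\ell=J'/J$ and $\ell_0=J_0'/J_0$ satisfy
$$
\ell=\ell_0+O(n\eta),\qquad\ell_0(r)=(n+1)\frac{r-s}{r(1-r)},\qquad\ell_0'=O(n/s).
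$$
By Rouché's theorem, $\ell$ has a zero $s+\omega$ with $\omega=O(\eta s)$.

The function $\ell(r+\omega)-\ell_0(r)$ is $O(n\eta)$ on the $s/4$-neighbourhood of $\mathcal C$, and it vanishes at $r=s$. By Schwarz's lemma it is $O(n\eta\min(1,|r-s|/s))$. Integrating along $\mathcal C$,
$$
\frac{J(r+\omega)}{J(s+\omega)}=\frac{J_0(r)}{J_0(s)}\,e^{O(\eta Q(|r-s|))}=\frac{J_0(r)}{J_0(s)}+O\big(\eta e^{-cQ(|r-s|)/2}\big),
$$
where the last step uses (3.5). Compute the residue in (3.4) on $\mathcal C+\omega$ and apply (3.6). This gives
$$
\mathbf E[e^{z\cdot S_n}\mid\mathcal F_m]=\frac{J(s+\omega)}{J_0(s)}(1+O(\eta)).
$$

Set $A_m(z)=-N\log(t(s)/(1-s))$. We have $J(s+\omega)/J(s)=e^{O(m)}$ and $J(s)/J_0(s)=e^{A_m+O(m)}$. So $e^{-A_m(z)}\mathbf E[e^{z\cdot S_n}\mid\mathcal F_m]$ is analytic and zero-free, equals $1$ at $0$, and has modulus at most $e^{Cm}$. Apply the Borel–Carathéodory inequality on complex lines through $0$. It shows that the logarithm $E_m$ of this function is $O(m)$ on the ball of half the radius.

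**Step 4: expanding $A_m$.** For $r\in[s,1]$, the function $z\mapsto H(r)$ is even, analytic and bounded on $|z|\le cr^\alpha$. Since $\langle\gamma\rangle=0$ and $\langle\gamma^2\rangle=z\cdot z/d+O(|z|^4)$,
$$
H(r)=1-\frac{1-a}{2ad}r^{-2a}z\cdot z+O(|z|^4r^{-4\alpha}),\qquad r_0=1+\frac{z\cdot z}{2ad}+O(|z|^4).
$$
Let $I=\int_s^1r^{-2a}dr$ and $I'=\int_s^1r^{-4\alpha}dr\ge3/4$. Using $(1-2a)I=1-s^{1-2a}$, we obtain
$$
t(s)=1-s-\frac{z\cdot z}{2d}\Big(I-\frac{s^{1-2a}}a\Big)+O(|z|^4I').
$$
Now $N/(1-s)=n+1$, and $I^2\le I'$ by Cauchy–Schwarz. Taking the logarithm proves (3.1). ∎

**Proposition 4.** *There are $\varepsilon_0,c_0>0$ such that the following holds for large $n$. For each $R>0$ with $\varepsilon(R)\le\varepsilon_0$ there is an integer $m(R)\in[0,n/2]$ such that, for complex $|z|\le R$,*
$$
\mathbf E[e^{z\cdot\widehat T_n}\mid\mathcal F_{m(R)}]=e^{z\cdot z/2+g(z)},\qquad|g(z)|\lesssim R^2\varepsilon(R).
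$$
*The random function $g$ is analytic, vanishes at $0$, and is real on $\mathbb R^d$. The integer $m(R)$ is nondecreasing in $R$. If $R\le c_0w_*^{-1/2}$, then $\varepsilon(R)\le\varepsilon_0$ and $m(R)=0$.*

*Proof.* Put $\varrho=R/\sigma$. By (2.4), $\varrho$ is small when $\varepsilon_0$ is small. Also
$$
R^2\varepsilon(R)\asymp\sum_k\min\{(\varrho\beta_k)^2,(\varrho\beta_k)^4\}.\tag{3.7}
$$
We work with $S_n$ and $|z|\le\varrho$. If $a=0$, then $\log\mathbf Ee^{z\cdot S_n}=n\log\langle e^{z\cdot u}\rangle=\sigma^2z\cdot z/2+O(n|z|^4)$, and we take $m(R)=0$.

Let $a\ne0$. By Schwarz's lemma, there is $\eta_1\in(0,\eta_0]$ such that $|E_1|\le1/4$ on $|z|\le\eta_1(n+1)^{-\alpha}$.

*Case $\varrho\le\eta_1(n+1)^{-\alpha}$.* Take $m(R)=0$. On the ball just described, $\log\mathbf Ee^{E_1(z)}$ is analytic and bounded. It is even because $S_n$ is symmetric and $A_1$ is even. Hence it equals a quadratic form plus $O(n^{4\alpha}|z|^4)$. The quadratic part of $\log\mathbf Ee^{z\cdot S_n}$ is determined by the covariance, so (3.1) gives
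$$
\log\mathbf Ee^{z\cdot S_n}=\sigma^2z\cdot z/2+O\Big(|z|^4\sum_k\beta_k^4\Big).
$$
Since $\varrho\beta_k\lesssim1$ for all $k$, (3.7) gives the required bound.

*Case $\varrho>\eta_1(n+1)^{-\alpha}$.* For small $\varepsilon_0$ this forces $a>0$. Take $m=m(R)=\lceil(n+1)(\varrho/\eta_1)^{1/a}\rceil$. Then $m\le(n+1)/4$ and $\varrho\beta_m\asymp1$, and Lemma 3 applies. By (2.3),
$$
d\sigma^2=(n+1)\int_{1/(n+1)}^1r^{-2a}dr+O(n^{2a}).
$$
Consequently,
$$
|A_m(z)+E_m(z)-\sigma^2z\cdot z/2|\lesssim m+\varrho^2\sum_{k\le m}\beta_k^2+\varrho^4\sum_{k\ge m}\beta_k^4\lesssim R^2\varepsilon(R).
$$

The last assertion follows, for small $c_0$, from (2.1) and $\varepsilon(c_0w_*^{-1/2})\le c_0^2$. ∎

In particular, on $|z|\le c_0w_*^{-1/2}$ the function $\log\mathbf Ee^{z\cdot\widehat T_n}-z\cdot z/2$ is even and $O(\kappa|z|^4)$. By Schwarz's lemma, on that ball
$$
\log\mathbf Ee^{z\cdot\widehat T_n}=\frac{z\cdot z}2+\kappa Q_n(z)+O(\kappa w_*|z|^6),\tag{3.8}
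$$
where $Q_n$ is a real quartic form with bounded coefficients.

## 4. A pointwise bound on the score

Let $\Lambda=2\pi\mathbb Z^d\cup\big((\pi,\dots,\pi)+2\pi\mathbb Z^d\big)$. This is the lattice of those $\tau$ for which $e^{i\tau\cdot u}$ does not depend on $u\in\mathcal E$.

**Lemma 5.** *Let $n\ge2$, $0\le m\le n/2$, and $\mu,\tau\in\mathbb R^d$ with $|\mu|\le1/128$. Then*
$$
\big|\mathbf E[e^{(\mu+i\tau)\cdot S_n}\mid\mathcal F_m]\big|\le2e^{-cn\operatorname{dist}(\tau,\Lambda)^2}\,\mathbf E[e^{\mu\cdot S_n}\mid\mathcal F_m].
$$

*Proof.* The support of $K(u,\cdot)$ is either $\mathcal E$ or, only when $d\ge2$, $\mathcal E\setminus\{u\}$. In both cases its differences generate the same lattice as $\mathcal E-\mathcal E$, since $u-u'=(-u')-(-u)$ for $u'\perp u$. The tilted probabilities $q_b\propto K(u,b)e^{\mu\cdot b}$ are bounded below on this support. Thus
$$
1-\Big|\sum_bq_be^{i\tau\cdot b}\Big|^2=\sum_{b,b'}q_bq_{b'}\big(1-\cos\tau\cdot(b-b')\big)\gtrsim\operatorname{dist}(\tau,\Lambda)^2 .
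$$

Let $\mathcal N$ be the number of leaves with labels in $(n/2,n]$ in the tree on $n$ vertices. Given the tree and all other steps, the steps at these leaves are independent. So the left side in the lemma is at most
$$
\mathbf E\big[e^{\mu\cdot S_n}e^{-c\mathcal N\operatorname{dist}(\tau,\Lambda)^2}\mid\mathcal F_m\big].
$$

Vertex $k$ is a leaf with probability $(k-1)/(n-1)$, so $\mathbf E\mathcal N\ge n/4$. The variable $\mathcal N$ is independent of $\mathcal F_m$, and changing one parent changes it by at most $1$. The bounded differences inequality gives $\mathbf P(\mathcal N\le n/8)\le e^{-n/32}$. Since $|S_n|\le n$, this event contributes at most $e^{2|\mu|n-n/32}\le e^{-n/64}$ times $\mathbf E[e^{\mu\cdot S_n}\mid\mathcal F_m]$. As $\operatorname{dist}(\tau,\Lambda)$ is bounded, the lemma follows. ∎

Let $U$ be a sum of three independent uniform vectors on $[-1,1]^d$, independent of the walk. Put
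$$
V=\widehat T_n+U/\sigma .
$$
Then $V$ has a $C^1$ density $f$, satisfies (2.2), and $|V-\widehat T_n|\le3\sqrt d/\sigma$. Let $\varphi$ be the density of $Z$.

**Proposition 6.** *There is $\varepsilon_1\in(0,1)$ such that the following holds for large $n$. If $x\in\mathbb R^d$, $y=1+|x|$ and $\varepsilon(y)\le\varepsilon_1$, then*
$$
f(x)>0,\qquad|\nabla\log f(x)+x|\lesssim y\,\varepsilon(y).
$$
*Moreover, $f(0)=\varphi(0)(1+O(\kappa))$.*

*Proof.* Put $R=\max(8y,\kappa^{-1/5})$. Then $\varepsilon(R)\le\max(64\varepsilon_1,\kappa^{3/5})$, so we may assume that $\varepsilon(R)$ and $R/\sigma$ are as small as needed. Let $m=m(R)$ and
$$
M(z)=\mathbf E[e^{z\cdot\widehat T_n}\mid\mathcal F_m],\qquad h(z)=\mathbf Ee^{z\cdot U/\sigma}=\prod_{j=1}^d\Big(\frac{\sinh(z_j/\sigma)}{z_j/\sigma}\Big)^3 .
$$
On $|z|\le R$ write $M=e^{z\cdot z/2+g}$ and $G=g+\log h$. Here $\log h(z)=O(|z|^2/\sigma^2)$, and $\sigma^{-2}\lesssim\varepsilon(1)$.

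For $|z|\le R/2$ put $R'=\max(8y,2|z|)\le R$. Then $m(R')=m$. Indeed, either $R'=R=8y$, or $R=\kappa^{-1/5}=o(w_*^{-1/2})$ and both integers vanish. Proposition 4 at radius $R'$ and Cauchy's estimates give
$$
|\nabla G(z)|\lesssim R'\varepsilon(R'),\qquad\|\nabla^2G(z)\|+\|\nabla^2g(z)\|\lesssim\varepsilon(R').\tag{4.1}
$$
In particular, $\lambda\mapsto x-\nabla G(\lambda)$ maps the real ball $|\lambda|\le2y$ into itself and is a contraction there. Its fixed point $\lambda$ satisfies
$$
\lambda+\nabla G(\lambda)=x,\qquad|\lambda-x|\lesssim y\varepsilon(y).\tag{4.2}
$$

For $t\in\mathbb R^d$ set
$$
\chi(t)=e^{-it\cdot x}\frac{M(\lambda+it)h(\lambda+it)}{M(\lambda)h(\lambda)} .
$$
We will show that
$$
\int|\chi(t)-e^{-|t|^2/2}|\,dt\lesssim\varepsilon(y),\qquad\int|t|\,|\chi(t)-e^{-|t|^2/2}|\,dt\lesssim y\varepsilon(y).\tag{4.3}
$$

*The ball $|t|\le R/4$.* By (4.1), (4.2) and Taylor's formula, $\chi(t)=e^{-|t|^2/2+b(t)}$ with
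$$
|b(t)|\le|t|^2/4,\qquad|b(t)|\lesssim\varepsilon(y)(1+|t|)^4 .
$$
This ball contributes $O(\varepsilon(y))$ to both integrals. Outside it, the Gaussian term contributes $O(e^{-cR})$, and $e^{-cR}\lesssim\kappa\lesssim\varepsilon(y)$.

*The central cell.* Let $\mathcal V$ be the Voronoi cell of $0$ in the lattice $\sigma\Lambda$. It contains the ball above. We claim that
$$
|M(\lambda+it)|\lesssim M(\lambda)e^{-c|t|},\qquad t\in\mathcal V.\tag{4.4}
$$
For $|t|\le R/4$ this follows from the bound on $\nabla^2g$. Lemma 5 gives the factor $2e^{-cn|t|^2/\sigma^2}$, which suffices if $a<1/2$ or $|t|\ge\log n$.

It remains to treat $a=1/2$ and $R/4<|t|<\log n$. Here $\varepsilon(4|t|)\le\varepsilon(4\log n)\to0$ by (1.1). Apply Proposition 4 at radius $4|t|$. Since $m(4|t|)\ge m$, the tower property gives
$$
|M(\lambda+it)|\le e^{(|\lambda|^2-|t|^2)/2+o(|t|^2)},\qquad M(\lambda)\ge e^{|\lambda|^2/2-o(|t|^2)}.
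$$
This proves (4.4). As $|h(\lambda+it)|\le h(\lambda)$, the rest of $\mathcal V$ contributes $O(e^{-cR})$ to (4.3).

*The other cells.* Let $\tau\in\Lambda\setminus\{0\}$ and $t\in\mathcal V$. For $\zeta$ in a fixed disc,
$$
\frac{\sinh(\zeta+i\tau_j)}{\zeta+i\tau_j}=O\big((1+|\tau_j|)^{-1}\big).
$$
If $\tau_j\ne0$, this function vanishes at $\zeta=0$, because $\tau_j\in\pi\mathbb Z$. Hence
$$
|h(\lambda+it+i\sigma\tau)|\lesssim\Big(\frac{y+|t|}\sigma\Big)^3\prod_j(1+|\tau_j|)^{-3}.
$$
The function $t\mapsto|M(\lambda+it)|$ is $\sigma\Lambda$-periodic, and $h(\lambda)\ge1$. Using (4.4) and summing over $\tau$, these cells contribute $O(y^3/\sigma^3)$ and $O(y^3/\sigma^2)$ to the two integrals. Since $y^2/\sigma^2\lesssim\varepsilon(y)$ by (2.4), this proves (4.3).

Let $f_m$ be the density of $V$ given $\mathcal F_m$. With $\Pi=(2\pi)^{-d}M(\lambda)h(\lambda)e^{-\lambda\cdot x}$, Fourier inversion gives
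$$
f_m(x)=\Pi\int\chi(t)\,dt,\qquad\nabla f_m(x)+\lambda f_m(x)=-\Pi\int it\,\chi(t)\,dt .
$$
By (4.2) and (4.3), $f_m(x)>0$ and $|\nabla f_m(x)+xf_m(x)|\lesssim y\varepsilon(y)f_m(x)$. Taking expectations proves the first assertion.

At $x=0$ we have $m=0$, and $\lambda=0$ because $G$ is even. So (4.3) also gives the formula for $f(0)$. ∎

## 5. Theorem 1: upper bounds

For bounded $n$, all quantities compared in Theorem 1 have order $\sqrt p$. Indeed, each distance is at most $C\sqrt p$, and at least both $\mathcal W_1>0$ and $\|Z\|_p-C$. So we assume from now on that $n$ is large. For the upper bound we may also assume $p\ge2$.

Define $\rho$ by $\varepsilon(3\rho)=\varepsilon_1$. Then $\rho\to\infty$ by (2.4). If $\sqrt p\ge\rho$, then $\varepsilon(\sqrt p)\ge\varepsilon_1/9$, and (2.2) gives $\mathcal W_p(\widehat T_n,Z)\lesssim\Delta_{n,p}$. Suppose therefore that $\sqrt p<\rho$.

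We use the following standard fact [1, Theorem 8.3.1]. Let $p>1$, and let $(\mu_s)$ be a weakly continuous curve of laws with finite $p$th moments that solves $\partial_s\mu_s+\operatorname{div}(b_s\mu_s)=0$. Then the $\mathcal W_p$-distance between its endpoints is at most $\int\|b_s\|_{L^p(\mu_s)}ds$.

Take $Z$ independent of $V$, and apply this to the laws of $V_s=V\cos s+Z\sin s$:
$$
\mathcal W_p(V,Z)\le\int_0^{\pi/2}\big\|\mathbf E[Z\cos s-V\sin s\mid V_s]\big\|_p\,ds .\tag{5.1}
$$

Choose a smooth $\zeta:\mathbb R^d\to[0,1]$ that equals $1$ on $|x|\le\rho$, vanishes on $|x|\ge2\rho$, and has $|\nabla\zeta|\le2$. For a test function $\Phi$, integrate by parts first in $Z$ and then in $V$:
$$
\begin{aligned}
\cos s\,\mathbf E[\zeta(V)Z\,\Phi(V_s)]
&=\sin s\cos s\,\mathbf E[\zeta(V)\nabla\Phi(V_s)]\\
&=-\sin s\,\mathbf E\big[(\nabla\zeta+\zeta\nabla\log f)(V)\,\Phi(V_s)\big].
\end{aligned}
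$$
Insert $1=\zeta(V)+(1-\zeta(V))$ in (5.1). This identity and conditional Jensen give
$$
\mathcal W_p(V,Z)\lesssim\big\|\zeta(V)(V+\nabla\log f(V))\big\|_p+\big\|(1+|V|+|Z|)\mathbf 1_{\{|V|>\rho\}}\big\|_p .
$$

Put $Y=1+|V|$. Since $\varepsilon(Y)\le(1+Y^2/p)\varepsilon(\sqrt p)$, Proposition 6 and (2.2) bound the first term by
$$
C\varepsilon(\sqrt p)\,\|Y+Y^3/p\|_p\lesssim\sqrt p\,\varepsilon(\sqrt p).
$$
Since $\mathbf 1_{\{|V|>\rho\}}\le|V|^2/\rho^2$, the second term is $O(p^{3/2}/\rho^2)$. This is also $O(\sqrt p\,\varepsilon(\sqrt p))$, because $\varepsilon(\sqrt p)/p\ge\varepsilon_1/(9\rho^2)$.

Finally, $\mathcal W_p(\widehat T_n,V)\lesssim n^{-1/2}$. Hence $\mathcal W_p(\widehat T_n,Z)\lesssim\Delta_{n,p}$.

The scaling coupling and comparison of $L^p$ norms show that
$$
\mathcal W_p(\sqrt{1-\delta_n}\,Z,Z)=(1-\sqrt{1-\delta_n})\|Z\|_p\asymp\sqrt p\,\delta_n .
$$
The triangle inequality therefore gives
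$$
c\sqrt p\,\delta_n-C\Delta_{n,p}\le\mathcal W_p(T_n,Z)\le C\big(\Delta_{n,p}+\sqrt p\,\delta_n\big).\tag{5.2}
$$

## 6. Theorem 1: lower bounds

Let $\Theta=\vartheta\widehat T_n$ with $\vartheta\in\{1,\sqrt{1-\delta_n}\}$. By (5.2), it remains to prove $\mathcal W_p(\Theta,Z)\gtrsim\Delta_{n,p}$.

Let $\theta_0=d^{-1/2}(1,\dots,1)$, and let $Y_n$ be the sum of the coordinates of $S_n$. The process $(Y_n)$ has steps $\pm1$ with conditional mean $aY_n/n$. It is thus the symmetric one-dimensional elephant walk with the same $a$. In particular, $\mathbf EY_n^2=v_n$ and $\theta_0\cdot\widehat T_n=Y_n/\sqrt{v_n}$. Put
$$
q(y)=\log\mathbf Ee^{y\theta_0\cdot\widehat T_n}-y^2/2 .
$$

**The fourth cumulant** (compare [2, 15]). Expanding one step gives
$$
\mathbf EY_{n+1}^4=(1+4a/n)\mathbf EY_n^4+(6+4a/n)v_n+1 .
$$
Hence $k_n=\mathbf EY_n^4-3v_n^2$ satisfies $k_1=-2$ and
$$
k_{n+1}=(1+4a/n)k_n-(2+8x_n+12x_n^2),\qquad x_n=av_n/n .
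$$
We have $2+8x+12x^2\ge2/3$ for all real $x$. For $a\ge0$, iteration gives $-k_n\gtrsim\sum_{j\le n}(n/j)^{4a}$. For $a<0$ the same holds for large $n$: iterate from time $4$, from which point all factors $1+4a/j$ lie in $(0,1)$. Thus, in (3.8),
$$
Q_n(\theta_0)=\frac{k_n}{24\kappa v_n^2}\le-c .\tag{6.1}
$$

**Orders $p\le2$.** Since $\Theta$ takes values in $(\vartheta/\sigma)\mathbb Z^d$,
$$
\mathcal W_1(\Theta,Z)\ge\mathbf E\operatorname{dist}\big(Z,(\vartheta/\sigma)\mathbb Z^d\big)\gtrsim1/\sigma .
$$
Next, let $\chi_j=\mathbf E\cos(j\theta_0\cdot\Theta)$. The expression $\chi_2-\chi_1^4$ vanishes when $\Theta$ is replaced by $Z$. So (3.8) and (6.1) give
$$
6\,\mathcal W_1(\Theta,Z)\ge|\chi_2-\chi_1^4|=e^{-2\vartheta^2}\big|e^{q(2i\vartheta)}-e^{4q(i\vartheta)}\big|\gtrsim\kappa .
$$
In every regime $n^{-1/2}\lesssim\sigma^{-1}+\kappa$. Hence $\mathcal W_p(\Theta,Z)\gtrsim n^{-1/2}+\kappa$ for all $p\ge1$. This settles $p\le2$.

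**A deficit in the Laplace transform.** We claim that there are $c_1,C_1>0$ such that, for $y>0$,
$$
-q(y)\gtrsim y^2\varepsilon(y)\qquad\text{whenever }y\sqrt{w_*}\notin(c_1,C_1).\tag{6.2}
$$
For $y\sqrt{w_*}\le c_1$ this follows from (3.8), (6.1) and (2.4).

Let $y\sqrt{w_*}\ge C_1$. If $a\le0$, then $|\widehat T_n|\le n/\sigma\lesssim w_*^{-1/2}$, so $q(y)\le-y^2/4$ when $C_1$ is large.

If $a>0$, then for $\mu\ge0$,
$$
\mathbf Ee^{\mu Y_{j+1}}=\cosh\mu\;\mathbf E\Big[e^{\mu Y_j}\Big(1+\frac{aY_j}j\tanh\mu\Big)\Big]\le\cosh\mu\;\mathbf Ee^{(1+a/j)\mu Y_j}.
$$
Here we used $1+x\le e^x$, $\tanh\mu\le\mu$, and the fact that the Laplace transform of a symmetric law increases on $[0,\infty)$. Iterating gives $\mathbf Ee^{\mu Y_n}\le\prod_k\cosh(\mu\beta_k)$. Since $\log\cosh x\le x^2/2-cx^4/(1+x^2)$, it follows that
$$
q(y)\le\frac{y^2\delta_n}{2(1-\delta_n)}-cy^2\varepsilon(y)\le y^2\big(Cw_*-c\,\varepsilon(y)\big).
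$$
Now $w_k\gtrsim w_*/k$. For large $C_1$, we therefore have $y^2w_k\ge1$ for all $k\le C_1$, and so $\varepsilon(y)\gtrsim w_*\log C_1$. Taking $C_1$ large enough proves (6.2).

**Orders $p\ge2$.** Take any coupling of $\Theta$ and $Z$, and let $0<y\le\sqrt p$. The variable $D=e^{y\theta_0\cdot Z-y^2/2}$ has mean $1$, and
$$
\|D\|_{p/(p-1)}=e^{y^2/(2(p-1))}\le e .
$$
Using $\vartheta\le1$, then Jensen's inequality under $D\,d\mathbf P$, then Hölder's inequality,
$$
q(y)\ge\log\mathbf E\big[De^{y\theta_0\cdot(\Theta-Z)}\big]\ge-e\,y\,\|\Theta-Z\|_p .
$$
Thus $\mathcal W_p(\Theta,Z)\gtrsim-q(y)/y$.

Choose $y=\sqrt p$, unless $\sqrt{pw_*}\in(c_1,C_1)$, in which case choose $y=c_1w_*^{-1/2}$. In both cases $y\le\sqrt p$ and $y\asymp\sqrt p$. By (6.2), $\mathcal W_p(\Theta,Z)\gtrsim\sqrt p\,\varepsilon(\sqrt p)$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

### The estimate

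Fix a large constant $A$. For large $n$, Proposition 6 gives $|\nabla\log(f/\varphi)(z)|\lesssim\kappa(1+|z|)^3$ on the real ball $|z|\le A\kappa^{-1/4}$. Integrating from $0$, we get on this ball
$$
f(z)=\varphi(z)\big(1+O_A(\kappa(1+|z|)^4)\big).
$$
By (2.2), if $A$ is large enough, the probability that $V$ or $Z$ lies outside the ball is $O(\kappa\,\mathbf P(|Z|>3\kappa^{-1/4}))$. Also $\mathbf E[(1+|Z|)^4\mid|Z|>x]\lesssim(1+x)^4$. Hence
$$
\mathbf P(|V|>x)=\mathbf P(|Z|>x)\big(1+O(\kappa(1+x)^4)\big),\qquad0\le x\le3\kappa^{-1/4}.
$$

The derivative of $\log\mathbf P(|Z|>x)$ is $O(1+x)$. Moreover $|V-\widehat T_n|\lesssim n^{-1/2}$ and $\kappa^{-1/4}\le n^{1/4}$. This proves (1.3), even for $x\le2\kappa^{-1/4}$.

Replacing $x$ by $x/\sqrt{1-\delta_n}$ gives the estimate for $T_n$. Since $\delta_n\lesssim\kappa^{1/2}$ by (2.1), both ratios tend to $1$ when $x=o(\kappa^{-1/4})$.

### Optimality

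Suppose that the left side of (1.3) tends to $0$ uniformly on $[0,c_*\kappa^{-1/4}]$ for some $c_*>0$. Put $\Psi_n(z)=e^{-z\cdot z/2}\mathbf Ee^{z\cdot\widehat T_n}$, and let $d\theta$ be the uniform probability measure on the unit sphere. We first show that, for some $c'>0$,
$$
\int\Psi_n(y\theta)\,d\theta\to1\qquad\text{uniformly for }0\le y\le c'\kappa^{-1/4}.\tag{7.1}
$$
The function $\mathcal J(r)=\int e^{r\theta\cdot e_1}d\theta$ satisfies $0\le\mathcal J'(r)\le e^r$ for $r\ge0$, and
$$
e^{y^2/2}\int\Psi_n(y\theta)\,d\theta=1+\int_0^\infty y\mathcal J'(yx)\,\mathbf P(|\widehat T_n|>x)\,dx .
$$
With $Z$ in place of $\widehat T_n$, the right side equals $e^{y^2/2}$. For $x\le c_*\kappa^{-1/4}$ the two tails are uniformly equivalent. By (2.2), the remaining parts of both integrals are $o(1)$ if $c'$ is small. This proves (7.1).

We now derive a contradiction in each regime.

**Case $a\le1/4$.** Here $w_*\kappa^{-1/2}\to0$. Pass to a subsequence along which $Q_n\to Q_\infty$. By (6.1), $Q_\infty\ne0$. But (3.8) and (7.1) give $\int e^{sQ_\infty(\theta)}d\theta=1$ for all small $s\ge0$. Differentiating twice gives $\int Q_\infty^2\,d\theta=0$, a contradiction.

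**Preparation for $a>1/4$.** Now $\kappa^{-1/4}\asymp\sigma_nn^{-a}$. Put $P_n(z)=\Psi_n(\sigma_nn^{-a}z)$. For each fixed $\xi>0$ and all large $n$, Proposition 4 applies with $R=2\xi\sigma_nn^{-a}$. It represents $P_n$ on $|z|\le2\xi$ as an average of functions $e^g$, with $g$ analytic, real on $\mathbb R^d$, and $O(\xi^4)$. This has two consequences.

First, $(P_n)$ is locally bounded on $\mathbb C^d$. By (7.1) and Vitali's theorem,
$$
\int P_n(\xi\theta)\,d\theta\to1\qquad\text{locally uniformly in }\xi\in\mathbb C.\tag{7.2}
$$

Second, $|\nabla\log P_n|\lesssim\xi^3$ on the real ball of radius $\xi$. So $\log P_n(\xi\theta)$ varies by $O(1)$ on spherical caps of radius $(1+\xi)^{-4}$. With (7.2), this shows that whenever $\xi_n\to\xi>0$,
$$
1\le\liminf_n\max_\theta P_n(\xi_n\theta)\le\limsup_n\max_\theta P_n(\xi_n\theta)\le C(1+\xi)^{4d}.\tag{7.3}
$$

**Case $a=1/2$.** Fix $\xi\ge1$. Apply Lemma 3 with $z=\xi\theta/\sqrt n$ and $m=\lceil2\xi^2/\eta_0^2\rceil$. By (2.3), for large $n$,
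$$
\max_\theta\log P_n(\xi\theta)\le-\frac{\xi^2}{2d}\log m+C\xi^2 .
$$
For large $\xi$ this contradicts (7.3).

**Case $1/4<a<1/2$.** Put $\nu=1/(d(1-2a))$. By (2.3), $\sigma_k^2\le\nu k$ and $\sigma_k^2=\nu k-(2b+o(1))k^{2a}$ for some $b>0$. Define
$$
\omega_N(k)=e^{-\nu kN^{-2a}/2}\max_\theta\mathbf Ee^{N^{-a}\theta\cdot S_k}
=e^{(\sigma_k^2-\nu k)N^{-2a}/2}\max_\theta P_k\big((k/N)^a\theta\big).
$$
These numbers are bounded when $k/N$ is bounded. For $x>0$, let $\omega(x)$ be their upper limit as $N\to\infty$ and $k/N\to x$. The function $\omega$ is upper semicontinuous, and (7.3) gives
$$
e^{-bx^{2a}}\le\omega(x)\le C(1+x)^{4d}e^{-bx^{2a}}.\tag{7.4}
$$

Bound $K(u,u')$ by $1$ in (2.6) and average over $u$. This yields
$$
(k-1)\omega_N(k)\le2d\sum_{j=1}^{k-1}\omega_N(j)\omega_N(k-j).
$$
By the reverse Fatou lemma,
$$
x\,\omega(x)\le2d\int_0^x\omega(r)\omega(x-r)\,dr .
$$
The numbers $M_j=\frac1{j!}\int_0^\infty x^j\omega(x)\,dx$ are finite by (7.4). Multiplying the last inequality by $x^j/j!$ and integrating gives
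$$
(j+1)M_{j+1}\le2d\sum_{i=0}^jM_iM_{j-i}.
$$
By induction, $M_j\le M_0(2dM_0)^j$. Hence $\int_0^\infty e^{\tau x}\omega(x)\,dx<\infty$ for some $\tau>0$. Since $2a<1$, this contradicts the lower bound in (7.4). Theorem 2 is proved. ∎
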